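# Maximal sections of the cube beyond a constant distance from the centre

Claude

*Autonomous unpublished manuscript*

**Abstract.** V. Milman asked which hyperplanes at a given distance $d$ from the centre of the unit cube in $\mathbb R^n$ cut out the largest section. H. König conjectured that, once $d$ exceeds an absolute constant, the only maximizers are orthogonal to a main diagonal. This was known for $d>\sqrt{n-2}/2$. We prove it in every dimension for $d\ge 2/\sqrt3$. We also determine the minimal symmetric slabs of half-width $d\ge1$, and the sections of maximal perimeter for $d\ge\sqrt{19/12}$. The proof turns the saddlepoint method for conditional expectations into an exact inequality.

## 1. Introduction

Let $Q_n=[-\frac12,\frac12]^n$. For $a\in S^{n-1}$ and $d\ge0$, put

$$
\begin{aligned}
A(a,d)&=\operatorname{vol}_{n-1}\{x\in Q_n:\langle a,x\rangle=d\},\\
V(a,d)&=\operatorname{vol}_{n}\{x\in Q_n:\langle a,x\rangle>d\},\\
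P(a,d)&=\operatorname{vol}_{n-2}\{x\in \partial Q_n:\langle a,x\rangle=d\}.
\end{aligned}
$$

The slab $\{x\in Q_n:|\langle a,x\rangle|\le d\}$ has volume $1-2V(a,d)$. We call $a$ a *face diagonal* if its nonzero coordinates have equal modulus. It is a *main diagonal* if in addition no coordinate vanishes.

Ball [1] found the maximal sections for $d=0$. Milman asked whether the extremal sections and slabs for $d>0$ are orthogonal to face diagonals; see [3, 8, 12]. For maximal sections this fails at some distances below $1/2$ [8, 13]. König's conjecture, recorded in [13], is that the main diagonals are the only maximizers down to a constant value of $d$.

### Previous results

*Sections.* König and Koldobsky [8] solved the problem for $n=2,3$. For $n=4$, a complete answer is conjectured on numerical evidence in [4]. In general dimension, the main diagonals were shown to be the maximizers

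- for $d>\sqrt{n-1}/2$ and $n\ge3$, by Moody, Stone, Zach and Zvavitch [10];
- for $d>\sqrt{n-2}/2$ and $n\ge5$, by Pournin [11].

These ranges have length $O(n^{-1/2})$, while the possible distances fill $[0,\sqrt n/2)$.

Larger ranges were known only for *local* maximality [7, 12, 13]. In particular, Pournin [13] confirmed a local form of König's conjecture: for fixed $d>\frac12(1+\sqrt{2/3})^{1/2}$ and $n$ large, the main diagonal is a strict local maximum.

*Slabs.* Barthe and Koldobsky [3] proved that coordinate slabs are minimal for $d<3/8$. For large width they proved that the main diagonal is extremal in an asymptotic sense. Exact extremality for $d>\sqrt{n-2}/2$ follows by integrating the result of [11].

*Perimeter.* König [7] proved that the main diagonal maximizes $P$ for $d>\sqrt{n-1}/2$ and $n\ge4$.

### New results

Write $a^2=(a_1^2,\dots,a_n^2)$, and let $\prec$ denote majorization.

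**Theorem 1.** *Let $d<\sqrt n/2$. Suppose that either*

$$\Phi=A(\cdot,d)\ \text{ and }\ d\ge 2/\sqrt3,\qquad\text{or}\qquad \Phi=V(\cdot,d)\ \text{ and }\ d\ge1 .$$

*Then the following hold on $S^{n-1}$.*

1. *If $b^2\prec a^2$, then $\Phi(a)\le\Phi(b)$. The inequality is strict if $\Phi(b)>0$ and $b^2$ is not a permutation of $a^2$.*
2. *The maximum of $\Phi$ is attained exactly at the main diagonals.*
3. *On $\{\Phi>0\}$, the critical points of $\Phi$ are exactly the face diagonals. The main diagonals are the only local extrema there.*

This proves König's conjecture. It also answers Milman's question on minimal slabs for all half-widths $d\ge1$.

**Theorem 2.** *If $\sqrt{19/12}\le d<\sqrt n/2$, then the maximum of $P(\cdot,d)$ is attained exactly at the main diagonals.*

For $n\ge8$, each of the three ranges strictly contains the previously known one. Section 7 shows that $2/\sqrt3=1.154\ldots$ cannot be lowered below $\sqrt3/2$ in part 1 of Theorem 1, or to $0.69$ in part 2. We do not determine the optimal constants.

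### The method

Let $U_1,\dots,U_n$ be independent and uniform on $[-1,1]$. Let $f(a,t)$ be the density of $S_a=\sum a_iU_i$, and put $m(z)=\sinh z/z$. The gradient of the cap volume is a vector of conditional expectations:

$$\partial_{a_i}\Pr(S_a>t)=f(a,t)\,\mathbb E[U_i\mid S_a=t].$$

Kim and Kim [6] studied such gradients as risk contributions of a portfolio. Their idea is that all these conditional expectations are given by one Laplace inversion integral with different amplitudes, so a single saddlepoint governs them all. Here their formula reads

$$
f(a,t)\,\mathbb E[U_i\mid S_a=t]=\frac1{2\pi \mathrm i}\int L(a_is)\prod_j m(a_js)\,e^{-st}\,ds,\qquad L=\frac{m'}{m}.
\tag{1}
$$

Freezing the amplitude at the saddlepoint $\eta$ gives $\mathbb E[U_i\mid S_a=t]\approx L(a_i\eta)$. At a critical direction these numbers are proportional to the $a_i$. Since $L(x)/x$ is strictly decreasing on $(0,\infty)$, this suggests that all nonzero $|a_i|$ are equal.

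An approximation is not enough, because we must compare arbitrarily close weights in every dimension. We replace it by two exact steps.

- In Section 3 we compute the remainder left by freezing the amplitude. It yields a Volterra equation with a nonnegative kernel. As a result, $(-\partial_t)^kf\ge0$ for $k\le4$ whenever its inversion integral has a positive real saddlepoint.
- In Section 4 we express the difference of two normalized amplitudes through a positive mixture of such derivatives.

Comparing two squared weights at a time follows the work of Latała and Oleszkiewicz [9] on moments. An asymptotic link between coalescing saddlepoints and a first sign change appears, in another setting, in [2].

## 2. Notation and smoothing

By symmetry we take $a\in[0,\infty)^n$. The vector $a$ need not be a unit vector. Write $|a|$ for its Euclidean norm, and put

$$\sigma(a)=\sum_i a_i,\qquad T(a,t)=\Pr(S_a>t).$$

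For $|a|=1$,

$$A(a,d)=2f(a,2d),\qquad V(a,d)=T(a,2d).\tag{2}$$

We use $f$ only in the region $t>|a|$, with $f(0,t)=0$. In this region $f$ is jointly continuous in $(a,t)$. Near a vector with at least two nonzero coordinates, this follows from Fourier inversion. Near any other vector, $t>\sigma(a)$ and $f$ vanishes. In the same region, each of $f(a,t)$ and $T(a,t)$ is positive exactly when $t<\sigma(a)$.

To avoid questions of differentiability, fix $\varepsilon>0$. Let $Y_\varepsilon$ be independent of the $U_i$, with gamma density

$$g(y)=\frac{y_+^6\,e^{-y/\varepsilon}}{6!\,\varepsilon^7}.$$

The function $g$ has five bounded continuous derivatives. The moment generating function of $S_a-Y_\varepsilon$ is

$$G_a(s)=(1+\varepsilon s)^{-7}\prod_{i=1}^n m(a_is).$$

Define

$$[B](t)=\frac1{2\pi \mathrm i}\int_{1-\mathrm i\infty}^{1+\mathrm i\infty}B(s)e^{-st}\,ds,\qquad F_j(a,t)=[s^jG_a](t)\quad(-1\le j\le4).$$

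On the line of integration, $m(a_is)$ and $\cosh(a_is)$ are bounded, locally uniformly in $a$. All inversion integrands below are therefore $O(|s|^{-3})$. This justifies the differentiations, integrations by parts and uses of Fubini's theorem.

By Laplace inversion, $F_{-1}$ is the tail function of $S_a-Y_\varepsilon$, and $F_0\ge0$ is its density. Moreover,

$$F_j(a,t)=(-\partial_t)^jF_0(a,t)=\mathbb E\,g^{(j)}(S_a-t)\qquad(0\le j\le4).\tag{3}$$

For $t>|a|$, as $\varepsilon\to0$,

$$F_0(a,t)=\mathbb E f(a,t+Y_\varepsilon)\to f(a,t),\qquad F_{-1}(a,t)\to T(a,t).\tag{4}$$

Finally, put

$$w(z)=zL(z)=z\coth z-1=\sum_{j\ge1}\frac{2z^2}{z^2+j^2\pi^2}.$$

The series shows that $w$ is increasing on $[0,\infty)$, and that $w(x)\le x^2/3$ there.

## 3. A real saddlepoint determines the sign

The first lemma gives the exact error made when the amplitude $w(\alpha s)$ is frozen at $s=\eta$.

**Lemma 3.** *For $\alpha,\eta>0$ and $0\le b\le\alpha$, let*

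$$p_\alpha(b)=\frac{4\eta\, b\,e^{-2\eta b}}{1-e^{-2\eta\alpha}}.$$

*Then $0\le p_\alpha\le2$, and for $\operatorname{Re}s>0$,*

$$m(\alpha s)\bigl(w(\alpha s)-w(\alpha\eta)\bigr)=(s-\eta)\left(\alpha\, m(\alpha s)-\int_0^\alpha p_\alpha(b)\,m(bs)\,e^{-(\alpha-b)s}\,db\right).\tag{5}$$

*Proof.* Let $q(z)=e^{-z}/m(z)=2z/(e^{2z}-1)$. Then $w(z)=z-1+q(z)$. Since $b\le\alpha$, we have $p_\alpha(b)\le2q(\eta b)\le2$.

Put $C=4\eta/(1-e^{-2\eta\alpha})$. Direct integration gives

$$
\begin{aligned}
(s-\eta)\int_0^\alpha p_\alpha(b)m(bs)e^{bs}\,db
&=\frac{C(s-\eta)}{2s}\int_0^\alpha e^{-2\eta b}(e^{2bs}-1)\,db\\
&=\frac{C}{4s}\Bigl(e^{-2\eta\alpha}(e^{2\alpha s}-1)-\frac s\eta(1-e^{-2\eta\alpha})\Bigr)\\
&=q(\alpha\eta)\,m(\alpha s)\,e^{\alpha s}-1.
\end{aligned}
$$

After multiplication by $e^{-\alpha s}$, the last expression becomes $m(\alpha s)\bigl(q(\alpha\eta)-q(\alpha s)\bigr)$. Now (5) follows from

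$$w(\alpha s)-w(\alpha\eta)=\alpha(s-\eta)-\bigl(q(\alpha\eta)-q(\alpha s)\bigr).\qquad\square$$

**Theorem 4.** *Let $\eta>0$ and $1\le k\le4$. On the set*

$$\Omega_k=\Bigl\{(a,t)\in[0,\infty)^n\times\mathbb R:\ \eta t\ge k+\sum_iw(\eta a_i)\Bigr\}$$

*we have, for every $\varepsilon>0$,*

$$F_k\ge\eta F_{k-1}\ge\dots\ge\eta^kF_0\ge0.$$

The inequality defining $\Omega_k$ says that $s^k\prod_i m(a_is)\,e^{-st}$ has nonpositive derivative at $s=\eta$. So it holds for some $\eta>0$ exactly when this function has a positive real saddlepoint.

*Proof.* We use induction on $k$. The sets $\Omega_k$ decrease with $k$, and $F_0\ge0$ everywhere. We may therefore assume that $F_{k-1}\ge0$ on $\Omega_k$. We must show that

$$D:=F_k-\eta F_{k-1}=[(s-\eta)s^{k-1}G_a]$$

is nonnegative on $\Omega_k$.

*Step 1: a Volterra equation.* Integration by parts gives $t[B]=[B']$. Hence

$$tF_k=\left[s^{k-1}G_a(s)\Bigl(k+\sum_iw(a_is)-\frac{7\varepsilon s}{1+\varepsilon s}\Bigr)\right].\tag{6}$$

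Let $a^{i\to b}$ denote $a$ with its $i$-th coordinate replaced by $b$. Multiplying a transform by $e^{-us}$ shifts $t$ to $t+u$. Lemma 3 therefore gives

$$[s^{k-1}G_a\,w(a_is)]=w(a_i\eta)F_{k-1}+a_iD-\int_0^{a_i}p_{a_i}(b)\,D(a^{i\to b},t+a_i-b)\,db.$$

If $a_i=0$, both sides are zero. Next, we have the identity

$$\frac{\varepsilon s}{1+\varepsilon s}=\frac{\varepsilon\eta}{1+\varepsilon\eta}+\frac{s-\eta}{1+\varepsilon\eta}\int_0^\infty e^{-u/\varepsilon}e^{-us}\,du.$$

Substitute these two formulas into (6), and write $tF_k=tD+\eta tF_{k-1}$. Rearranging gives

$$
\begin{aligned}
(\sigma(a)-t)\,D(a,t)={}&\Bigl(\eta t-k-\sum_iw(\eta a_i)+\frac{7\varepsilon\eta}{1+\varepsilon\eta}\Bigr)F_{k-1}(a,t)\\
&+\sum_i\int_0^{a_i}p_{a_i}(b)\,D(a^{i\to b},t+a_i-b)\,db\\
&+\frac7{1+\varepsilon\eta}\int_0^\infty e^{-u/\varepsilon}D(a,t+u)\,du.
\end{aligned}
\tag{7}
$$

Suppose that $(a,t)\in\Omega_k$. Then the first term on the right is nonnegative. All points at which $D$ is evaluated on the right also lie in $\Omega_k$, because this set is preserved by increasing $t$ and by decreasing a coordinate of $a$.

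Call $y=\sigma(a)-t$ the *depth* of $(a,t)$. The points in the two kinds of integral have depths $y-2(a_i-b)$ and $y-u$, respectively.

*Step 2: small depth.* By (3), $D(a,t)=\mathbb E\,h(S_a-t)$, where $h=g^{(k)}-\eta g^{(k-1)}$. The function $h$ is bounded and vanishes on $(-\infty,0]$. As $y\downarrow0$, it is asymptotic to a positive multiple of $y^{6-k}$. Thus $h\ge0$ on $(-\infty,y_0]$ for some $y_0>0$ that does not depend on $(a,t)$.

Since $S_a-t\le\sigma(a)-t$, it follows that $D\ge0$ at every point of depth at most $y_0$.

*Step 3: all depths.* Put

$$\beta(y)=\sup\bigl\{\max(-D(a,t),0):\ (a,t)\in\Omega_k,\ \sigma(a)-t\le y\bigr\}.$$

This function is bounded and nondecreasing, and it vanishes on $(-\infty,y_0]$. Take a point of $\Omega_k$ of depth $y'\in(y_0,y]$. By (7) and the bound $0\le p_{a_i}\le2$,

$$
-y'D(a,t)\le\sum_i\int_0^{a_i}2\beta\bigl(y'-2(a_i-b)\bigr)\,db+7\int_0^\infty\beta(y'-u)\,du
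\le(n+7)\int_{y_0}^y\beta(x)\,dx.
$$

Consequently,

$$\beta(y)\le\frac{n+7}{y_0}\int_{y_0}^y\beta(x)\,dx\qquad(y\ge y_0).$$

Gronwall's inequality gives $\beta\equiv0$. Hence $D\ge0$ on $\Omega_k$. $\square$

**Corollary 5.** *Let $\rho>0$ and $1\le k\le4$. If $|a|\le\rho$ and $t\ge2\rho\sqrt{k/3}$, then*

$$F_k(a,t)\ge\bigl(\sqrt{3k}/\rho\bigr)^kF_0(a,t)\ge0.$$

*Proof.* Take $\eta=\sqrt{3k}/\rho$. Then $\sum_i w(\eta a_i)\le\eta^2\rho^2/3=k$ and $\eta t\ge2k$, so $(a,t)\in\Omega_k$. $\square$

## 4. Comparing two coordinates

The function $m$ satisfies $(z^2m')'=z^2m$. Hence

$$v(z):=\frac{m'(z)}z=\int_0^1r^2m(rz)\,dr,\qquad \cosh z=m(z)+z^2v(z).\tag{8}$$

The following identities are cases of Lommel's classical integral for Bessel functions.

**Lemma 6.** *For all $z_1,z_2\in\mathbb C$,*

$$m(z_1)v(z_2)-v(z_1)m(z_2)=(z_1^2-z_2^2)\int_0^1r^4\,v(rz_1)v(rz_2)\,dr,\tag{9}$$

$$\cosh(z_1)m(z_2)-m(z_1)\cosh(z_2)=(z_1^2-z_2^2)\int_0^1r^2\,m(rz_1)m(rz_2)\,dr.\tag{10}$$

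*Proof.* Write $m_i=m(rz_i)$ and $v_i=v(rz_i)$. Then $\partial_rm_i=rz_i^2v_i$ and $\partial_r(r^3v_i)=r^2m_i$. Therefore

$$
\begin{aligned}
\partial_r\bigl(r^3(m_1v_2-v_1m_2)\bigr)&=(z_1^2-z_2^2)\,r^4v_1v_2,\\
\partial_r\bigl(r^3(z_1^2v_1m_2-z_2^2m_1v_2)\bigr)&=(z_1^2-z_2^2)\,r^2m_1m_2.
\end{aligned}
$$

Integrate over $[0,1]$ and use (8). $\square$

Fix $c>0$ and $a_3,\dots,a_n\ge0$. Consider the path

$$a(u)=\bigl(\sqrt{c+u},\,\sqrt{c-u},\,a_3,\dots,a_n\bigr),\qquad0\le u\le c.\tag{11}$$

The norm $\rho=|a(u)|$ is constant, and decreasing $u$ brings the first two coordinates closer together. Call these coordinates $a_1,a_2$.

We have $\partial_x m(\sqrt x\,s)=\frac{s^2}2v(\sqrt x\,s)$ and $a_1^2-a_2^2=2u$. So (9) gives

$$\partial_u\bigl(m(a_1s)m(a_2s)\bigr)=-u\,s^4J(s),\qquad J(s):=\int_0^1r^4v(ra_1s)v(ra_2s)\,dr.\tag{12}$$

Let $R,R_1,R_2$ be independent random variables on $[0,1]$ with densities $5r^4$, $3r^2$, $3r^2$. By (8),

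$$J(s)=\tfrac1{45}\,\mathbb E\,m(RR_1a_1s)\,m(RR_2a_2s),\qquad v(a_1s)v(a_2s)=\tfrac19\,\mathbb E\,m(R_1a_1s)\,m(R_2a_2s).\tag{13}$$

Define the random vector

$$\tilde a(u)=(RR_1a_1,\,RR_2a_2,\,a_3,\dots,a_n).$$

It satisfies $|\tilde a(u)|\le\rho$. By (12) and (13),

$$\frac{d}{du}F_j(a(u),t)=-\frac u{45}\,\mathbb E\,F_{j+4}(\tilde a(u),t)\qquad(j=-1,0).\tag{14}$$

For $j=-1$, this is the exact comparison of the two normalized amplitudes $L(a_1s)/a_1$ and $L(a_2s)/a_2$ in (1).

**Proposition 7.** *Suppose that either*

$$\Psi=f(\cdot,t)\ \text{ and }\ t\ge4\rho/\sqrt3,\qquad\text{or}\qquad\Psi=T(\cdot,t)\ \text{ and }\ t\ge2\rho.$$

*Then there is a continuous function $\kappa\ge0$ on $[0,c]$, positive wherever $\Psi(a(u))>0$, such that*

$$\Psi(a(u_1))-\Psi(a(u_2))\ge\int_{u_1}^{u_2}u\,\kappa(u)\,du\qquad(0\le u_1\le u_2\le c).\tag{15}$$

*Proof.* Take $k=4$ in the first case and $k=3$ in the second, and put $\eta=\sqrt{3k}/\rho$. By (14) and Corollary 5,

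$$F_{k-4}(a(u_1),t)-F_{k-4}(a(u_2),t)\ge\frac{\eta^k}{45}\int_{u_1}^{u_2}u\;\mathbb E\,F_0(\tilde a(u),t)\,du.$$

Let $\varepsilon\to0$. By (4) and Fatou's lemma, (15) holds with

$$\kappa(u)=\frac{\eta^k}{45}\,\mathbb E f(\tilde a(u),t).$$

This function is continuous, because $f(\cdot,t)$ is continuous on the closed ball of radius $\rho<t$.

If $\Psi(a(u))>0$, then $\sigma(a(u))>t$. With positive probability $R,R_1,R_2$ are so close to $1$ that $\sigma(\tilde a(u))>t$. Hence $\kappa(u)>0$. $\square$

## 5. Proof of Theorem 1

Put $t=2d$ and $\rho=1$. By (2), $\Phi$ is a positive multiple of a function $\Psi$ covered by Proposition 7. By symmetry, the proposition applies to any pair of coordinates.

*Part 1.* If $b^2\prec a^2$, then $b^2$ is obtained from $a^2$ by permutations and finitely many transfers, each of which moves two coordinates towards each other while preserving their sum. Such a transfer decreases $u$ along a path (11). By (15), it does not decrease $\Phi$.

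Suppose that $b^2$ is not a permutation of $a^2$ and that $\Phi(b)>0$. Then there is a last nontrivial transfer, and $\kappa$ is positive near its endpoint. This transfer increases $\Phi$ strictly.

*Part 2.* The vector $(1/n,\dots,1/n)$ is majorized by every $a^2$. Also, $\Phi$ is positive at the main diagonal because $t<\sqrt n$. Apply part 1.

*Part 3.* Let $\Phi(a)>0$. Then $\sigma(a)>t\ge2$, so $a$ has at least five nonzero coordinates. By Fourier inversion, $\Phi$ is $C^1$ near $a$.

Suppose that two nonzero coordinates of $a$ differ. Up to a permutation, $a=a(u_0)$ with $0<u_0<c$. By (15), the derivative of $\Psi(a(u))$ at $u_0$ is at most $-u_0\kappa(u_0)<0$. So $a$ is not critical. Conversely, a face diagonal is critical, because the signed permutations that fix it have no common nonzero fixed tangent vector.

If $a$ is not a main diagonal, choose two unequal coordinates. Then $u_0>0$, and decreasing $u$ increases $\Phi$ strictly. So $a$ is not a local maximum.

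For any $a$ with $\Phi(a)>0$, choose two nonzero coordinates. Then $u_0<c$, and increasing $u$ decreases $\Phi$ strictly. So $a$ is not a local minimum. $\square$

**Corollary 8.** *Let $I_n(d)$ be the value of $A(\cdot,d)$ at a main diagonal of $Q_n$. For all $n$ and all $a\in S^{n-1}$,*

$$A(a,d)\le I_n(d)\le I_{n+1}(d)<\sqrt{6/\pi}\;e^{-6d^2}\qquad(d\ge2/\sqrt3).$$

*If $Z$ is a standard Gaussian variable, then*

$$\Pr(S_a>t)<\Pr(Z/\sqrt3>t)\qquad(t\ge2).$$

*Proof.* Appending a zero coordinate to $a$ changes neither $A$ nor $V$. By Theorem 1, the values at the main diagonals are nondecreasing in $n$, and strictly increasing once they are positive. Their limits are given by the local and the ordinary central limit theorems. $\square$

For these $d$, the monotonicity of $I_n(d)$ was known for $n$ large in terms of $d$ [13]. He, Tkocz and Wyczesany [5] proved Gaussian tail domination for all $t>0$ with a sharp constant factor. The corollary shows that no factor is needed for $t\ge2$.

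## 6. Proof of Theorem 2

Put $t=2d\ge\sqrt{19/3}$. Let $a^{(i)}$ be $a$ with its $i$-th coordinate set to zero, and define

$$C_i(a)=\tfrac12\bigl(f(a^{(i)},t-a_i)+f(a^{(i)},t+a_i)\bigr).$$

Since $t>\sqrt2$, the hyperplane contains no $(n-2)$-dimensional face of the cube. Summing over the facets therefore gives

$$P(a,d)=4\sum_{i=1}^n\sqrt{1-a_i^2}\;C_i(a).\tag{16}$$

We have $t-a_i>1\ge|a^{(i)}|$. So each $C_i$ is continuous on the sphere, and it is positive exactly when $\sigma(a)>t$. Thus $P$ attains its maximum, and every maximizer satisfies $\sigma(a)>t$.

Suppose that some maximizer has unequal coordinates. After a permutation, write it as $a(u_0)$ with $u_0>0$, as in (11). Abbreviate $C_i(a(u))$ to $C_i(u)$. We prove three facts.

**(a) For $i\ge3$, $C_i(u_0)\le C_i(0)$.** By the Cauchy–Schwarz inequality,

$$a_i+\tfrac4{\sqrt3}\sqrt{1-a_i^2}\le\sqrt{19/3}\le t.$$

So Proposition 7 applies to the path $a(u)^{(i)}$ at both levels $t\pm a_i$.

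For the next two facts, define $C_i^\varepsilon$ in the same way as $C_i$, with $F_0$ in place of $f$. Then $C_i^\varepsilon\to C_i$ by (4). With $G^*(s)=(1+\varepsilon s)^{-7}\prod_{j\ge3}m(a_js)$, we have

$$C_1^\varepsilon=[\cosh(a_1s)\,m(a_2s)\,G^*](t),\qquad C_2^\varepsilon=[m(a_1s)\cosh(a_2s)\,G^*](t).$$

**(b) $C_1(u_0)\ge C_2(u_0)$.** By (10) and Corollary 5,

$$C_1^\varepsilon-C_2^\varepsilon=2u\int_0^1r^2F_2\bigl((ra_1,ra_2,a_3,\dots,a_n),t\bigr)\,dr\ge0.$$

Let $\varepsilon\to0$.

**(c) $(C_1+C_2)(u_0)\le(C_1+C_2)(0)$.** Since $\cosh z=m(z)+zm'(z)$,

$$\cosh(a_1s)m(a_2s)+m(a_1s)\cosh(a_2s)=(2+s\partial_s)\bigl(m(a_1s)m(a_2s)\bigr).$$

Also, $s^5J(s)=\int_0^s\zeta^4v(a_1\zeta)v(a_2\zeta)\,d\zeta$. By (12), the $u$-derivative of the displayed expression is therefore

$$-u\,(2+s\partial_s)(s^4J)=-u\bigl(s^4J+\partial_s(s^5J)\bigr)=-u\,s^4\bigl(J(s)+v(a_1s)v(a_2s)\bigr).$$

By (13), $-\frac{d}{du}(C_1^\varepsilon+C_2^\varepsilon)$ is a nonnegative mixture of values $F_4(b,t)$ with $|b|\le1$. These values are nonnegative by Corollary 5. Integrate in $u$ and let $\varepsilon\to0$.

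Now put $\lambda_1=\sqrt{1-c-u_0}$ and $\lambda_2=\sqrt{1-c+u_0}$. Then $\lambda_1<\lambda_2$, and strict concavity gives $\frac12(\lambda_1+\lambda_2)<\sqrt{1-c}$. Moreover $(C_1+C_2)(0)>0$, because $\sigma(a(0))\ge\sigma(a(u_0))>t$. By (b) and (c),

$$\lambda_1C_1(u_0)+\lambda_2C_2(u_0)\le\frac{\lambda_1+\lambda_2}2\,(C_1+C_2)(u_0)<\sqrt{1-c}\;(C_1+C_2)(0).$$

Together with (a) and (16), this gives $P(a(u_0),d)<P(a(0),d)$, a contradiction. So every maximizer is a main diagonal. By symmetry, all main diagonals are maximizers. $\square$

## 7. How far the constant can be lowered

**Maximality fails at $d=0.69$.** In dimension four,

$$A\bigl(\tfrac1{\sqrt3}(1,1,1,0),\,0.69\bigr)=\tfrac{3\sqrt3}8(\sqrt3-1.38)^2>0.080,$$

whereas

$$A\bigl(\tfrac12(1,1,1,1),\,0.69\bigr)=\tfrac13(2-1.38)^3<0.080.$$

**The majorization inequality for $A$ fails just below $d=\sqrt3/2$, for every $n\ge5$.** Take $\delta>0$ small, and put $\alpha=\sqrt{(1-\delta^2)/3}$ and $t=3\alpha-\delta$. As $\delta\downarrow0$, we have $t\uparrow\sqrt3$.

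For $x\ge\alpha$, the density of $\alpha(U_1+U_2+U_3)$ is $(3\alpha-x)_+^2/(16\alpha^3)$. Let $W$ be an independent symmetric variable with $|W|\le\sqrt2\,\delta$. The density of $\alpha(U_1+U_2+U_3)+W$ at $t$ is then

$$\frac{\mathbb E(\delta+W)_+^2}{16\alpha^3}=\frac{\delta^2+\mathbb EW^2-\mathbb E(W-\delta)_+^2}{16\alpha^3}.$$

The choices $W=\delta U_4$ and $W=\delta(U_4+U_5)/\sqrt2$ have the same variance. The term $\mathbb E(W-\delta)_+^2$ is zero for the first and positive for the second. So equalizing the fourth and fifth coordinates strictly decreases the section.

The optimal dimension-free threshold for sections therefore lies in $[\sqrt3/2,\,2/\sqrt3]$ for part 1 of Theorem 1, and in $[0.69,\,2/\sqrt3]$ for part 2. Its exact value remains open in both cases.
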